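\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\zz}{\mathbf z}
\newcommand{\hh}{\mathbf h}
\newcommand{\ff}{\mathbf g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ld}{\mathbf L^2_{\mathrm{div}}}
\newcommand{\Hd}{\mathbf H^1_{0,\mathrm{div}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

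\subjclass[2020]{35B41, 35B45, 35Q35, 37L30}

\begin{document}

\title[Pullback exponential attractor for the $2D$ CHNS system]{A short construction of a pullback exponential attractor for the Cahn--Hilliard--Navier--Stokes system in $2D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosia and Gatti proved that the two-dimensional Cahn--Hilliard--Navier--Stokes system, with a potential of polynomial growth and a time-dependent force, has a pullback exponential attractor in the space of strong solutions. We give a short, self-contained proof of their theorem. The energy estimate already makes the coupling terms square integrable, which yields an absorbing ball. All the remaining estimates follow from the variation of constants formula. The attractor is then defined explicitly, from orbits perturbed by the letters of a finite alphabet. The proof needs less regularity of the potential, and it uses time integrability of the force beyond $L^2$ only for the H\"older continuity of the attractor in the strong norm.
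\end{abstract}

\maketitle

\section{Introduction}

Model $H$ \cite{HH,GPV} describes the flow of two incompressible fluids separated by a diffuse interface. Its unknowns are the mean velocity $\uu$ and the difference $\psi$ of the two concentrations. Let $\Omega\subset\R^2$ be a smooth bounded domain and $\nu>0$ the viscosity. With the mobility and the interface parameter set equal to one, as in \cite{BG}, the equations are
\begin{equation}\label{E:PDE}
\begin{cases}
\partial_t\uu+\uu\cdot\nabla\uu-\nu\Delta\uu+\nabla\pi=\mu\nabla\psi+\ff,\\
\nabla\cdot\uu=0,\\
\partial_t\psi+\uu\cdot\nabla\psi=\Delta\mu,\\
\mu=-\Delta\psi+f(\psi),
\end{cases}
\qquad\text{in }\Omega .
\end{equation}
Here $\pi$ is a pressure, $\mu$ is the chemical potential, $f=F'$ for a double-well potential $F$, and $\ff$ is a time-dependent force. We impose
\begin{equation}\label{E:BC}
\uu=\mathbf 0,\quad \partial_n\psi=\partial_n\mu=0\quad\text{on }\partial\Omega,
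\qquad (\uu,\psi)(\tau)=(\uu_0,\psi_0).
\end{equation}

Weak and strong solutions were constructed by Boyer \cite{Boyer} and, for singular potentials, by Abels \cite{Abels}. Gal and Grasselli \cite{GG} obtained global and exponential attractors in the autonomous case, and Tachim Medjo \cite{TM} studied pullback attractors. Bosia and Gatti \cite{BG} proved that \eqref{E:PDE}--\eqref{E:BC} has a pullback exponential attractor in the $H^1\times H^2$ topology.

The construction of exponential attractors from a smoothing property of differences of solutions is due to Efendiev, Miranville and Zelik \cite{EMZ}. It was extended to non-autonomous problems in \cite{EZM}, and then in \cite{LMR,CE,EYY,CS,CL} among others; see the surveys \cite{Zelik,CzS}. The version used in \cite{BG} is that of Langa, Miranville and Real \cite{LMR}. It requires the attractor to commute with time shifts and to be H\"older continuous in time.

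The proof in \cite{BG} passes through a chain of estimates for $f(\psi)$ and $\mu$, energy estimates for differences in two norms, an $H^3$ bound for $\psi$, and the Giga--Sohr regularity theory for the Stokes system. It then invokes the abstract theorem of \cite{LMR}. The purpose of this paper is to prove the same theorem without these steps. The argument has three parts.
\begin{enumerate}
\item The energy estimate bounds $\Delta\psi\nabla\psi$, $\uu\cdot\nabla\psi$ and $\Delta f(\psi)$ in $L^2$ of space and time. The system thus splits into the Navier--Stokes equations and a linear fourth order equation, both with square integrable forces, and the $H^1\times H^2$ bound is the textbook one.
\item On bounded sets of $H^1\times H^2$ the nonlinearity is Lipschitz and of lower order than the linear part. The variation of constants formula then gives the smoothing property and the time regularity in a few lines.
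\item The attractor can be written down directly in continuous time. We perturb orbits by decreasing kicks from a finite alphabet, project them back onto the absorbing ball, and leave the second half of each orbit unperturbed. One approximation inequality then gives compactness, finite dimension and H\"older continuity.
\end{enumerate}

Several ingredients are borrowed. Treating the two equations separately is a familiar device, see \cite{Abels}. The second part is Henry's method \cite{Henry}, which Czaja and Efendiev \cite{CE} applied to pullback exponential attractors of semilinear parabolic equations. In the third part, the use of rescaled copies of one finite net, and the balancing of two geometric sequences to get H\"older continuity, go back to Efendiev, Miranville and Zelik \cite{EMZ,EZM}. The projection and the unperturbed second half are what allow us to skip the discrete attractors and their perturbation theory. The final interpolation from a weak to the strong norm also appears in \cite{BG}.

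The paper \cite{BG} also shows that its a priori bounds involve the data through powers that do not depend on the growth of $F$. That by-product is not part of its main theorem, and we do not reprove it.

Section~\ref{S:setting} fixes the notation and states the results. Section~\ref{S:theory} contains the abstract construction. The energy estimate and the absorbing ball are obtained in Sections~\ref{S:energy} and~\ref{S:higher}, the smoothing property in Section~\ref{S:dependence}, and the time regularity in Section~\ref{S:time}. Section~\ref{S:proof} concludes the proof.

\section{Functional setting and main results}\label{S:setting}

We write $|\cdot|_r$ for the norm of $L^r(\Omega)$, and $\dual{\cdot}{\cdot}$ for the $L^2$ product and the dualities that extend it. Let $\Ld$ and $\Hd$ be the closures in $\mathbf L^2$ and $\mathbf H^1$ of the smooth, compactly supported, divergence-free fields. Let $\PP$ be the Leray projector and $A=-\PP\Delta$ the Stokes operator.

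The mean of $\psi$ is conserved. As in \cite{BG}, we shift $\psi$ so that it is zero. Let $A_N$ be the Neumann operator $-\Delta$ on the space $L^2_{(0)}$ of functions with zero mean, and put $W^k=D(A_N^{k/2})$. For $k=1,2,3,4$, the space $W^k$ is a closed subspace of $H^k(\Omega)$, with equivalent norm $|\nabla\psi|_2$, $|\Delta\psi|_2$, $|\nabla\Delta\psi|_2$, $|\Delta^2\psi|_2$ respectively. The phase spaces for $\zz=(\uu,\psi)$ are
\begin{align*}
\cH_0&=\Ld\times W^1, & \|\zz\|_{\cH_0}^2&=|\uu|_2^2+|\nabla\psi|_2^2,\\
\cH_1&=\Hd\times W^2, & \|\zz\|_{\cH_1}^2&=\nu|\nabla\uu|_2^2+|\Delta\psi|_2^2 .
\end{align*}
We also use the operator
\[
\cA(\uu,\psi)=(\nu A\uu,A_N^2\psi)\qquad\text{on}\qquad X=\Ld\times L^2_{(0)} .
\]
It is positive and self-adjoint, with compact inverse. Let $X^\sigma$, $\sigma\in\R$, be its scale of spaces, normed by $\|\zz\|_\sigma=\|\cA^\sigma\zz\|_X$. Then $X^{1/2}=\cH_1$ with equal norms.

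We make the following assumptions on the potential.
\begin{itemize}
\item[(F1)] $F\in C^3(\R)$ and $|F'''(y)|\le C_f(1+|y|^p)$ for some $C_f,p>0$.
\item[(F2)] $F\ge0$, $F''\ge-2\alpha$ and $F(y)\ge c_f(|y|^{2+p_0}-1)$ for some $\alpha,c_f,p_0>0$.
\end{itemize}
Both follow from the assumptions of \cite{BG}, where $F\in C^5(\R)$. We fix $t_0\in\R$ and consider two conditions on the force.
\begin{itemize}
\item[(G1)] $\ff\in L^2_{\rm loc}(\R;\Ld)$ and $\displaystyle\sup_{r\le t_0}\int_{r-1}^r|\ff(s)|_2^2\dd s\le M_0$ for some $M_0<\infty$.
\item[(G2)] $\displaystyle M_q=\sup_{r\le t_0}\int_{r-1}^r|\ff(s)|_2^q\dd s<\infty$ for some $q>2$.
\end{itemize}
The hypotheses of \cite{BG} are $\ff\in L^2_{\rm loc}(\R;\Ld)$ and (G2). They imply (G1) by H\"older's inequality. For $\tau\ge0$, the shifted force $\ff^\tau=\ff(\cdot-\tau)$ satisfies (G1) with the same $M_0$.

Outside Section~\ref{S:theory}, $C$ denotes constants that depend only on $\Omega$, $\nu$, $F$ and $M_0$, and $C_\rho$ may also depend on $\rho$. We shall use Ladyzhenskaya's inequality $|v|_4^2\le C|v|_2\|v\|_{H^1}$ and the embeddings $H^1\subset L^r$, $r<\infty$. Let $\psi_1,\psi_2\in W^2$ satisfy $|\nabla\psi_i|_2\le\rho$, and put $\psi=\psi_1-\psi_2$. The embeddings and (F1) give
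\begin{equation}\label{E:f}
|f'(\psi_1)|_4+|f''(\psi_1)|_4\le C_\rho,\qquad |f'(\psi_1)-f'(\psi_2)|_4\le C_\rho|\nabla\psi|_2 .
\end{equation}
Since $\nabla(f(\psi_1)-f(\psi_2))=f'(\psi_1)\nabla\psi+(f'(\psi_1)-f'(\psi_2))\nabla\psi_2$, it follows that
\begin{equation}\label{E:fdiff}
|\nabla(f(\psi_1)-f(\psi_2))|_2\le C_\rho\big(|\Delta\psi|_2+|\Delta\psi_2|_2|\nabla\psi|_2\big).
\end{equation}

For subsets of a normed space $Y$, we write $\dist_Y(D_1,D_2)=\sup_{x\in D_1}\inf_{y\in D_2}\|x-y\|_Y$, and $\dist^{\rm sym}_Y$ for the Hausdorff distance. The least number of balls of radius $\varepsilon$ needed to cover $D$ is $N_\varepsilon(D,Y)$. Let $U_\ff(t,\tau)\colon\cH_0\to\cH_0$ be the solution operator of \eqref{E:PDE}--\eqref{E:BC}, see Theorem~\ref{T:existence}.

\begin{theorem}\label{T:main}
Assume {\rm (F1)} and {\rm (F2)}, and fix $M_0$. There are a closed ball $B$ of $\cH_1$ and constants $C,\omega,\gamma>0$ with the following property. To every $\ff$ satisfying {\rm (G1)} there correspond nonempty sets $\cM_\ff(t)\subset B$, $t\le t_0$, such that, for all $t\le t_0$:
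\begin{itemize}
\item[(a)] $U_\ff(t,s)\cM_\ff(s)\subset\cM_\ff(t)$ for $s\le t$;
\item[(b)] $\cM_{\ff^\tau}(t)=\cM_\ff(t-\tau)$ for $\tau\ge0$;
\item[(c)] $\dist_{\cH_1}(U_\ff(t,t-\tau)B,\cM_\ff(t))\le Ce^{-\omega\tau}$ for $\tau\ge0$;
\item[(d)] for every bounded $D\subset\cH_0$ there is $s_D\ge0$, independent of $t$, such that for $\tau\ge s_D$
\[
U_\ff(t,t-\tau)D\subset B,\qquad
\dist_{\cH_1}(U_\ff(t,t-\tau)D,\cM_\ff(t))\le Ce^{\omega s_D}e^{-\omega\tau};
\]
\item[(e)] $\cM_\ff(t)$ is compact in $\cH_1$ and has finite fractal dimension, with
\[
\log N_\varepsilon(\cM_\ff(t),\cH_1)\le C\big(1+\log(1/\varepsilon)\big),\qquad 0<\varepsilon<1;
\]
\item[(f)] $\dist^{\rm sym}_{\cH_0}(\cM_\ff(t),\cM_\ff(t-r))\le Cr^{\gamma}$ for $0\le r\le1$. If {\rm (G2)} holds, there are $C',\gamma'>0$, depending also on $q$ and $M_q$, such that
\[
\dist^{\rm sym}_{\cH_1}(\cM_\ff(t),\cM_\ff(t-r))\le C'r^{\gamma'},\qquad 0\le r\le 1 .
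\]
\end{itemize}
\end{theorem}

Under (G2), these are the six properties that define a pullback exponential attractor in $\cH_1$ in \cite{BG}, following \cite[Theorem~2.2]{LMR}. Thus Theorem~\ref{T:main} contains the main theorem of \cite{BG}. The extension to all times given there also follows.

\begin{corollary}\label{C:main}
In Theorem~\ref{T:main}, set $\cM_\ff(t)=U_\ff(t,t_0)\cM_\ff(t_0)$ for $t>t_0$. Then {\rm (a)} holds for all real $s\le t$. For $t>t_0$, the set $\cM_\ff(t)$ is compact and of finite fractal dimension in $\cH_1$, and $\cM_{\ff^\tau}(t)\subset\cM_\ff(t-\tau)$ for $\tau\ge0$. Moreover, there is a constant $C(t,\ff)$ such that, for every bounded $D\subset\cH_0$,
\[
\dist_{\cH_1}(U_\ff(t,t-\tau)D,\cM_\ff(t))\le C(t,\ff)\,e^{\omega(s_D+t-t_0)}e^{-\omega\tau},\qquad\tau\ge s_D+t-t_0 .
\]
\end{corollary}

\section{Exponential pullback attractors}\label{S:theory}

Let $(V,\|\cdot\|)$ and $(H,|\cdot|)$ be Hilbert spaces, with $V$ compactly embedded in $H$ and the norms scaled so that $|v|\le\|v\|$. Fix a ball $B=\{v\in V:\|v\|\le R\}$, a bounded set $\widetilde B\subset V$ containing $B$, and constants $T,K\ge1$.

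A \emph{process} is a family of maps $U(t,s)\colon V\to V$, $s\le t\le t_0$, with $U(s,s)=\mathrm{Id}$ and $U(t,r)U(r,s)=U(t,s)$. We consider processes that satisfy the following conditions.
\begin{itemize}
\item[(U1)] $U(t,s)B\subset\widetilde B$ for all $s\le t$, and $U(t,s)B\subset B$ if $t-s\ge T$.
\item[(U2)] $\|U(t,s)x-U(t,s)y\|\le K(t-s)^{-1/2}|x-y|$ for $x,y\in\widetilde B$ and $0<t-s\le2T$.
\item[(U3)] $|U(t,s)x-x|\le K(t-s)^{1/2}$ for $x\in B$ and $s\le t$.
\end{itemize}
For $\tau\ge 0$, the shifted process $U^\tau(t,s)=U(t-\tau,s-\tau)$ then satisfies them too.

\begin{theorem}\label{T:abstract}
To every such process one can assign nonempty sets $\cM_U(t)$, $t\le t_0$, contained in the $V$-closure of $\bigcup_{\tau\ge T}U(t,t-\tau)B$ and hence in $B$, so that:
\begin{itemize}
\item[(i)] $U(t,s)\cM_U(s)\subset\cM_U(t)$ for $s\le t$, and $\cM_{U^\tau}(t)=\cM_U(t-\tau)$ for $\tau\ge0$;
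\item[(ii)] $\dist_V(U(t,t-\tau)B,\cM_U(t))\le Ce^{-\omega\tau}$ for $\tau\ge0$;
\item[(iii)] $\cM_U(t)$ is compact in $V$, and $\log N_\varepsilon(\cM_U(t),V)\le C(1+\log(1/\varepsilon))$ for $0<\varepsilon<1$;
\item[(iv)] $\dist_H^{\rm sym}(\cM_U(t),\cM_U(t-r))\le Cr^\gamma$ for $0\le r\le1$.
\end{itemize}
The constants $C,\omega,\gamma>0$ depend only on $V,H,B,\widetilde B,T,K$.
\end{theorem}

\begin{proof}
The ball $B$ is convex and compact in $H$. Let $\Pi\colon H\to B$ be the nearest-point projection in $H$. It fixes $B$ and is $1$-Lipschitz for $|\cdot|$. Put $\theta=1/(2K)$. By compactness of the embedding, there is a finite set $\Lambda\subset H$ containing $0$ such that
\begin{equation}\label{E:net}
\min_{b\in\Lambda}|v-b|\le\theta R\qquad\text{whenever }\|v\|\le KR .
\end{equation}
We fix $\Lambda$ independently of $U$. For each word $a=(a_1,\dots,a_k)\in\Lambda^k$, $k\ge0$, and each $s\le t_0$, define a point $y_a(s)\in B$ recursively by
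\begin{equation}\label{E:kick}
y_\emptyset(s)=0,\qquad
y_{(a,b)}(s)=\Pi\big(U(s,s-T)\,y_a(s-T)+\theta^kb\big)\quad(a\in\Lambda^k,\ b\in\Lambda).
\end{equation}
By (U1), the letter $0$ produces an unperturbed step:
\begin{equation}\label{E:zero}
y_{(a,0)}(s)=U(s,s-T)\,y_a(s-T).
\end{equation}
Call a word of length $k$ \emph{admissible} if $a_j=0$ for all $j>k/2$. Set
\[
\Gamma_a(t,\ell)=U(t,t-\ell)\,y_a(t-\ell),\qquad
G(t)=\{\Gamma_a(t,\ell): a\text{ admissible},\ T\le\ell\le2T\},
\]
and let $\cM(t)=\cM_U(t)$ be the closure of $G(t)$ in $V$. For $m\ge1$, let $G_m(t)$ be the part of $G(t)$ that comes from words of length at most $4m$.

\smallskip
\emph{Step 1: invariance.} Let $s\le t$ and $\Gamma_a(s,\ell)\in G(s)$. Write $t-s+\ell=jT+\ell'$ with an integer $j\ge0$ and $\ell'\in[T,2T]$. Appending $j$ zeros to $a$ gives an admissible word $a'$, and $U(t,s)\Gamma_a(s,\ell)=\Gamma_{a'}(t,\ell')$ by \eqref{E:zero}. Thus $U(t,s)G(s)\subset G(t)$. This inclusion passes to the closures, because $U(t,s)$ is $V$-continuous on $B$ by (U1) and (U2). Replacing $U$ by $U^\tau$ replaces $y_a(s)$ by $y_a(s-\tau)$. This proves (i).

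\smallskip
\emph{Step 2: approximation of orbits.} We claim that, for $x\in B$, $s\le t_0$ and $m\ge1$, there is an admissible word $a$ of length $2m$ with
\begin{equation}\label{E:shadow}
|U(s,s-2mT)x-y_a(s)|\le2^{-m}R .
\end{equation}
Put $s_j=s-(2m-j)T$ and $x_j=U(s_j,s_0)x\in B$. Then $|x_0-y_\emptyset(s_0)|\le R$. Suppose that $j<m$ and that $a\in\Lambda^j$ satisfies $|x_j-y_a(s_j)|\le\theta^jR$. By (U2), the vector
\[
v=\theta^{-j}\big(x_{j+1}-U(s_{j+1},s_j)\,y_a(s_j)\big)
\]
has $\|v\|\le KR$. Choose $b\in\Lambda$ for it by \eqref{E:net}. Since $\Pi x_{j+1}=x_{j+1}$, we get
\[
|x_{j+1}-y_{(a,b)}(s_{j+1})|\le\theta^j|v-b|\le\theta^{j+1}R .
\]
After $m$ such steps, append $m$ zeros. By \eqref{E:zero} and (U2), each of them multiplies the error by at most $K$. The final error is at most $(K\theta)^mR=2^{-m}R$, as claimed.

If $\tau\ge(2m+2)T$, then $U(t,t-\tau)B\subset U(t,t-T)U(t-T,t-T-2mT)B$ by (U1). Hence \eqref{E:shadow} and (U2) give $\dist_V(U(t,t-\tau)B,G_m(t))\le KR\,2^{-m}$. This proves (ii) for $\tau\ge4T$, with $\omega=(\log2)/(2T)$. For $\tau<4T$, (ii) holds because $\widetilde B$ is bounded.

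An admissible word $a$ of length greater than $4m$ ends with $2m$ zeros, so that $y_a(s)\in U(s,s-2mT)B$. Using \eqref{E:shadow} and (U2) again, we obtain the key inequality
\begin{equation}\label{E:key}
\dist_V(\cM(t),G_m(t))\le KR\,2^{-m},\qquad\text{where }G_m(t)\subset\cM(t).
\end{equation}

\smallskip
\emph{Step 3: regularity of $\Gamma_a$.} Let $x,y\in B$, $s\le s'$ and $t\le t'$, with $t-s$ and $t'-s'$ in $[T,2T]$. Write
\[
U(t',s')y-U(t,s)x=\big[U(t',s')y-U(t',s')U(s',s)x\big]+\big[U(t',t)U(t,s)x-U(t,s)x\big].
\]
Apply (U2) and (U3) to the first bracket, and (U3) to the second. This gives
\begin{equation}\label{E:step}
|U(t',s')y-U(t,s)x|\le K|y-x|+K^2(s'-s)^{1/2}+K(t'-t)^{1/2}.
\end{equation}
If $t=t'$, the second bracket vanishes and the same bound holds for the norm of $V$. Put $L=3K^2$. By \eqref{E:kick}, \eqref{E:step} and induction on $k$, we have $|y_a(s')-y_a(s)|\le L^k|s'-s|^{1/2}$ for $a\in\Lambda^k$. One more use of \eqref{E:step} yields
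\begin{align}
\|\Gamma_a(t,\ell)-\Gamma_a(t,\ell')\|&\le L^{k+1}|\ell-\ell'|^{1/2},\label{E:ell}\\
|\Gamma_a(t,\ell)-\Gamma_a(t-r,\ell)|&\le L^{k+1}r^{1/2}.\label{E:tee}
\end{align}

\smallskip
\emph{Step 4: conclusion.} The set $G_m(t)$ consists of at most $(\#\Lambda+1)^{4m}$ curves $\Gamma_a(t,\cdot)$. By \eqref{E:ell}, each is covered by at most $1+T4^mL^{8m+2}$ balls of $V$ of radius $2^{-m}$. By \eqref{E:key}, for every $m\ge1$ the closed set $\cM(t)$ is covered by at most $C^m$ balls of radius $(KR+2)2^{-m}$. This proves (iii).

Finally, \eqref{E:key} and \eqref{E:tee} give, for every $m\ge1$,
\[
\dist^{\rm sym}_H(\cM(t),\cM(t-r))\le KR\,2^{-m}+L^{4m+1}r^{1/2}.
\]
For $0<r\le1$, take the least $m\ge1$ with $(2L^4)^m\ge r^{-1/2}$. Then $L^{4m}r^{1/2}\le2L^4\,2^{-m}$, and $2^{-m}\le r^\gamma$ with $\gamma=\log2/(2\log(2L^4))$. This proves (iv).
\end{proof}

\section{Existence results and basic energy estimate}\label{S:energy}

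From now on we assume (F1), (F2) and (G1).

\begin{definition}
A \emph{weak solution} with initial time $\tau$ is a pair $\zz=(\uu,\psi)$ such that, for every $t>\tau$,
\[
\uu\in L^2(\tau,t;\Hd)\cap H^1(\tau,t;(\Hd)'),\qquad
\psi\in L^2(\tau,t;W^3)\cap H^1(\tau,t;(H^1)'),
\]
$\mu=-\Delta\psi+f(\psi)\in L^2(\tau,t;H^1)$, and, almost everywhere in time,
\begin{align*}
\dual{\partial_t\uu}{\vv}+\dual{\uu\cdot\nabla\uu}{\vv}+\nu\dual{\nabla\uu}{\nabla\vv}&=\dual{\mu\nabla\psi+\ff}{\vv} &&\forall\,\vv\in\Hd,\\
\dual{\partial_t\psi}{\phi}+\dual{\uu\cdot\nabla\psi}{\phi}+\dual{\nabla\mu}{\nabla\phi}&=0 &&\forall\,\phi\in H^1 .
\end{align*}
\end{definition}

A weak solution belongs to $C([\tau,\infty);\cH_0)$. Since $f(\psi)\nabla\psi$ is a gradient, $\mu\nabla\psi$ may be replaced by $-\Delta\psi\nabla\psi$ in the first equation. The following classical result defines the operators $U_\ff(t,\tau)$.

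\begin{theorem}[see \cite{Boyer,GG,TM}]\label{T:existence}
For every $\tau\in\R$ and $\zz_0\in\cH_0$ there is a unique weak solution with $\zz(\tau)=\zz_0$.
\end{theorem}

\begin{remark}
We recall why this holds under our assumptions. The Galerkin approximations built on the eigenfunctions of $A$ and $A_N$ satisfy \eqref{E:H3} and \eqref{E:identity} below. The equations then bound their time derivatives, and the Aubin--Lions lemma gives a weak solution in the limit.

For uniqueness, let $(\uu,\psi)=\zz_1-\zz_2$ be the difference of two weak solutions. Put $y=\|\zz_1-\zz_2\|_{\cH_0}$ and $d^2=\nu|\nabla\uu|_2^2+|\nabla\Delta\psi|_2^2$. Testing with $(\uu,-\Delta\psi)$ gives
\[
\tfrac12(y^2)'+d^2=-\dual{\uu\cdot\nabla\uu_1+\Delta\psi_2\nabla\psi}{\uu}+\dual{\uu_2\cdot\nabla\psi}{\Delta\psi}+\dual{\nabla(f(\psi_1)-f(\psi_2))}{\nabla\Delta\psi}.
\]
Each of $|\uu|_4^2$, $|\nabla\psi|_4^2$, $|\Delta\psi|_2^2$ is at most $Cyd$. Let $\rho$ bound both solutions in $\cH_0$ on a given time interval, and put $n=\|\zz_1\|_{\cH_1}+\|\zz_2\|_{\cH_1}$, which is square integrable there. By \eqref{E:fdiff}, the right-hand side is at most $C_\rho(nyd+y^{1/2}d^{3/2})$. Hence $(y^2)'\le C_\rho(1+n^2)y^2$, and Gronwall's lemma applies.
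\end{remark}

The next lemma controls the coupling terms by the quantities that the energy dissipates.

\begin{lemma}\label{L:coupling}
Let $\uu\in\Hd$, $\psi\in W^3$ and $\mu=-\Delta\psi+f(\psi)$. If $\|(\uu,\psi)\|_{\cH_0}\le\rho$, then
\begin{align}
|\nabla\Delta\psi|_2&\le C_\rho(1+|\nabla\mu|_2),\label{E:H3}\\
|\Delta\psi\nabla\psi|_2+|\uu\cdot\nabla\psi|_2+|\Delta f(\psi)|_2&\le C_\rho(1+|\nabla\uu|_2+|\nabla\mu|_2).\label{E:coupling}
\end{align}
\end{lemma}

\begin{proof}
Put $J=|\nabla\Delta\psi|_2$. Interpolation between $H^1$ and $H^3$, with the embeddings $H^{1/2}\subset L^4$ and $H^{3/4}\subset L^8$, gives
\[
|\nabla\psi|_4\le C_\rho J^{1/4},\qquad|\nabla\psi|_8\le C_\rho J^{3/8},\qquad|\Delta\psi|_4\le C_\rho J^{3/4}.
\]
By \eqref{E:f}, $J\le|\nabla\mu|_2+|f'(\psi)|_4|\nabla\psi|_4\le|\nabla\mu|_2+C_\rho J^{1/4}$, which implies \eqref{E:H3}. Moreover,
\begin{gather*}
|\Delta\psi\nabla\psi|_2\le C_\rho J,\qquad|\uu\cdot\nabla\psi|_2\le C_\rho|\nabla\uu|_2^{1/2}J^{1/4},\\
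|\Delta f(\psi)|_2\le|f'(\psi)|_4|\Delta\psi|_4+|f''(\psi)|_4|\nabla\psi|_8^2\le C_\rho J^{3/4}.
\end{gather*}
Young's inequality and \eqref{E:H3} give \eqref{E:coupling}.
\end{proof}

A weak solution therefore satisfies
\begin{equation}\label{E:split}
\partial_t\uu+\nu A\uu+\PP(\uu\cdot\nabla\uu)=\hh,\qquad\partial_t\psi+A_N^2\psi=k,
\end{equation}
where $\hh=\ff-\PP(\Delta\psi\nabla\psi)$ and $k=\Delta f(\psi)-\uu\cdot\nabla\psi$ form a pair $(\hh,k)\in L^2(\tau,t;X)$ for all $t>\tau$. Here we used $\partial_nf(\psi)=f'(\psi)\partial_n\psi=0$.

A weak solution of the two-dimensional Navier--Stokes equations with force in $L^2(s,t;\Ld)$ and $\uu(s)\in\Hd$ belongs to $L^2(s,t;D(A))\cap H^1(s,t;\Ld)$; see \cite[Chapter~III, Theorems~3.2 and~3.10]{Temam}. The analogous fact for the second equation in \eqref{E:split} follows by expanding in eigenfunctions. Thus, for $\tau\le s<t$,
\begin{equation}\label{E:strong}
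\zz(s)\in\cH_1\quad\Longrightarrow\quad\zz\in L^2(s,t;X^1)\cap H^1(s,t;X)\subset C([s,t];\cH_1).
\end{equation}
The premise holds for almost every $s>\tau$, and hence for every $s>\tau$. This justifies all the computations that follow.

The energy $E(\zz)=\frac12\|\zz\|_{\cH_0}^2+\int_\Omega F(\psi)$ is continuous on $\cH_0$ and bounded on bounded sets, by (F1).

\begin{lemma}\label{L:energy}
There is $\kappa>0$ such that, for $\tau\le t\le t_0$, the solution $\zz(t)=U_\ff(t,\tau)\zz_0$ satisfies
\[
\|\zz(t)\|_{\cH_0}^2+\int_{\max\{\tau,t-1\}}^t\big(|\nabla\uu|_2^2+|\nabla\mu|_2^2\big)\dd s\le C\big(1+E(\zz_0)e^{-\kappa(t-\tau)}\big).
\]
\end{lemma}

\begin{proof}
Testing with $\vv=\uu$ and $\phi=\mu$ gives
\begin{equation}\label{E:identity}
\frac{\mathrm d}{\mathrm dt}E(\zz)+\nu|\nabla\uu|_2^2+|\nabla\mu|_2^2=\dual{\ff}{\uu}.
\end{equation}
Since $F''\ge-2\alpha$, we have $F(y)\le F(0)+f(y)y+\alpha y^2$. Since $\psi$ has zero mean, $|\nabla\psi|_2^2+\dual{f(\psi)}{\psi}=\dual{\mu}{\psi}\le C|\nabla\mu|_2|\psi|_2$. Together with the coercivity in (F2), these give
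\[
|\nabla\psi|_2^2+\int_\Omega F(\psi)\le|\nabla\mu|_2^2+C|\psi|_2^2+C\le|\nabla\mu|_2^2+\frac12\int_\Omega F(\psi)+C .
\]
Hence $E(\zz)\le C(1+|\nabla\uu|_2^2+|\nabla\mu|_2^2)$, and \eqref{E:identity} yields, for some $\kappa>0$,
\[
\frac{\mathrm d}{\mathrm dt}E(\zz)+\kappa E(\zz)+\kappa\big(|\nabla\uu|_2^2+|\nabla\mu|_2^2\big)\le C(1+|\ff|_2^2).
\]
Multiply by $e^{\kappa t}$, integrate, and use $\int_{-\infty}^te^{-\kappa(t-s)}|\ff(s)|_2^2\dd s\le M_0/(1-e^{-\kappa})$.
\end{proof}

\section{Higher regularity estimates}\label{S:higher}

\begin{lemma}\label{L:absorb}
There is $R>0$ such that, for every $\rho>0$, there are $T_\rho\ge1$ and $R_\rho>0$ with
\begin{align}
\|U_\ff(t,\tau)\zz_0\|_{\cH_1}&\le R &&\text{if }\|\zz_0\|_{\cH_0}\le\rho\text{ and }\tau+T_\rho\le t\le t_0,\label{E:absorb}\\
\|U_\ff(t,\tau)\zz_0\|_{\cH_1}&\le R_\rho &&\text{if }\|\zz_0\|_{\cH_1}\le\rho\text{ and }\tau\le t\le t_0 .\label{E:bounded}
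\end{align}
These constants depend on $\ff$ only through $M_0$.
\end{lemma}

\begin{proof}
Let $I=[\max\{\tau,t-1\},t]$. By Lemma~\ref{L:energy},
\[
\sup_I\|\zz\|_{\cH_0}^2+\int_I\big(|\nabla\uu|_2^2+|\nabla\mu|_2^2\big)\dd s\le\lambda^2,
\]
where $\lambda$ depends only on $\rho$. Moreover, $\lambda$ can be taken independent of $\rho$ once $t-\tau$ is at least a suitable $T_\rho\ge1$.

Put $Y=\|\zz\|_{\cH_1}^2$ and test \eqref{E:split} with $\cA\zz$. Since $|\uu\cdot\nabla\uu|_2\le C|\uu|_2^{1/2}|\nabla\uu|_2|A\uu|_2^{1/2}$, Young's inequality and \eqref{E:coupling} give, on $I$,
\[
Y'\le C_\lambda\big(|\hh|_2^2+|k|_2^2+|\nabla\uu|_2^4\big)\le C_\lambda\big(1+|\ff|_2^2+|\nabla\uu|_2^2+|\nabla\mu|_2^2\big)(1+Y).
\]
The coefficient of $1+Y$ has integral at most $C_\lambda$ over $I$. Hence
\[
1+Y(t)\le C_\lambda(1+Y(s))\qquad\text{for all }s\in I\text{ with }\zz(s)\in\cH_1 .
\]
Also $\int_IY\le C_\lambda$, by \eqref{E:H3}. If $t-\tau\ge1$, averaging over $s\in I$ gives $Y(t)\le C_\lambda$. If $t-\tau<1$ and $\zz_0\in\cH_1$, take $s=\tau$. Both assertions follow.
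\end{proof}

\section{Continuous dependence}\label{S:dependence}

Write \eqref{E:split} as $\partial_t\zz+\cA\zz=\cN(\zz)+(\ff,0)$, where
\[
\cN(\zz)=\big(-\PP(\uu\cdot\nabla\uu+\Delta\psi\nabla\psi),\ \Delta f(\psi)-\uu\cdot\nabla\psi\big).
\]
If $\zz_0\in\cH_1$, then by \eqref{E:strong} the solution satisfies
\begin{equation}\label{E:duhamel}
\zz(t)=e^{-(t-\tau)\cA}\zz_0+\int_\tau^te^{-(t-s)\cA}\big[\cN(\zz(s))+(\ff(s),0)\big]\dd s .
\end{equation}
The spectral theorem gives, for $t>0$, $\sigma\in\R$ and $0\le\beta\le1$,
\begin{equation}\label{E:semigroup}
\|e^{-t\cA}\zz\|_{\sigma+\beta}\le t^{-\beta}\|\zz\|_\sigma,\qquad\|e^{-t\cA}\zz-\zz\|_X\le t^{1/2}\|\zz\|_{\cH_1}.
\end{equation}

\begin{lemma}\label{L:lipschitz}
If $\|\zz_1\|_{\cH_1},\|\zz_2\|_{\cH_1}\le\rho$, then
\[
\|\cN(\zz_1)-\cN(\zz_2)\|_{-1/4}\le C_\rho\|\zz_1-\zz_2\|_{\cH_1},\qquad\|\cN(\zz_1)\|_{-1/4}\le C_\rho .
\]
\end{lemma}

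\begin{proof}
By interpolation, $D(A^{1/4})\subset\mathbf H^{1/2}\subset\mathbf L^4$. Thus $X^{1/4}=D(A^{1/4})\times W^1$ embeds in $\mathbf L^4\times H^1$. For $(\vv,\phi)\in X^{1/4}$,
\[
\dual{\cN(\zz)}{(\vv,\phi)}=-\dual{\uu\cdot\nabla\uu}{\vv}-\dual{\Delta\psi\nabla\psi}{\vv}-\dual{\uu\cdot\nabla\psi}{\phi}-\dual{\nabla f(\psi)}{\nabla\phi}.
\]
Each of the first three terms pairs an $L^4$ test function with the product of an $L^4$ factor and an $L^2$ factor, and both factors are bounded linear functions of $\zz\in\cH_1$. So these terms are Lipschitz on bounded sets of $\cH_1$. The last term is too, by \eqref{E:fdiff}. Finally, $\cN(0)=0$.
\end{proof}

\begin{lemma}[smoothing property]\label{L:smoothing}
For all $\rho,\ell>0$ there is $K=K(\rho,\ell)$, depending on $\ff$ only through $M_0$, such that
\[
\|U_\ff(t,\tau)\zz_{01}-U_\ff(t,\tau)\zz_{02}\|_{\cH_1}\le K(t-\tau)^{-1/2}\|\zz_{01}-\zz_{02}\|_X
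\]
whenever $\|\zz_{01}\|_{\cH_1},\|\zz_{02}\|_{\cH_1}\le\rho$, $0<t-\tau\le\ell$ and $t\le t_0$.
\end{lemma}

\begin{proof}
Let $\ww(r)$ be the difference of the two solutions at time $\tau+r$, for $0\le r\le t-\tau$. Both solutions are bounded in $\cH_1$ by \eqref{E:bounded}. The force cancels in \eqref{E:duhamel}, so \eqref{E:semigroup} and Lemma~\ref{L:lipschitz} give
\[
\|\ww(r)\|_{\cH_1}\le r^{-1/2}\|\ww(0)\|_X+C_\rho\int_0^r(r-s)^{-3/4}\|\ww(s)\|_{\cH_1}\dd s .
\]
For $\lambda>0$, let $\Phi=\sup_r r^{1/2}e^{-\lambda r}\|\ww(r)\|_{\cH_1}$, which is finite. Since $e^{-x}\le x^{-1/8}$ for $x>0$,
\[
\Phi\le\|\ww(0)\|_X+C_\rho\lambda^{-1/8}\Phi\,\sup_r\,r^{1/2}\!\int_0^r(r-s)^{-7/8}s^{-1/2}\dd s
\le\|\ww(0)\|_X+C_\rho(\ell/\lambda)^{1/8}\Phi .
\]
Choose $\lambda$ so that the last coefficient is $1/2$. The lemma follows with $K=2e^{\lambda\ell}$.
\end{proof}

\section{Time regularity}\label{S:time}

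\begin{lemma}\label{L:time}
Let $\|\zz_0\|_{\cH_1}\le\rho$ and $\zz(t)=U_\ff(t,\tau)\zz_0$. Then
\begin{equation}\label{E:holder}
\|\zz(t)-\zz_0\|_X\le C_\rho(t-\tau)^{1/2},\qquad\tau\le t\le t_0 .
\end{equation}
If {\rm (G2)} holds and $0<\delta<\min\{\frac14,\frac12-\frac1q\}$, then, with $C'$ depending also on $\rho$, $\delta$, $q$ and $M_q$,
\begin{equation}\label{E:extra}
\|\zz(t)\|_{1/2+\delta}\le C',\qquad\tau+1\le t\le t_0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:bounded} and Lemma~\ref{L:lipschitz}, $\|\zz(s)\|_{\cH_1}+\|\cN(\zz(s))\|_{-1/4}\le C_\rho$ on $[\tau,t_0]$. In particular, \eqref{E:holder} holds when $t-\tau\ge1$. When $t-\tau\le1$, it follows from \eqref{E:duhamel} and \eqref{E:semigroup}, which give
\[
\|\zz(t)-\zz_0\|_X\le\rho(t-\tau)^{1/2}+C_\rho(t-\tau)^{3/4}+M_0^{1/2}(t-\tau)^{1/2}.
\]
The same formula on the interval $[t-1,t]$ gives
\[
\|\zz(t)\|_{1/2+\delta}\le\|\zz(t-1)\|_{\cH_1}+C_\rho\int_0^1s^{-3/4-\delta}\dd s+\int_0^1s^{-1/2-\delta}|\ff(t-s)|_2\dd s .
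\]
The first integral is finite because $\delta<\frac14$. The second is bounded by H\"older's inequality and (G2), because $(\frac12+\delta)\frac q{q-1}<1$.
\end{proof}

\section{Proof of the main results}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We apply Theorem~\ref{T:abstract} with $V=\cH_1$ and $H=X$, the norm of $X$ being rescaled by a constant. Let $B$ and $\widetilde B$ be the closed balls of $\cH_1$ centered at $0$ with the radii $R$ and $R_R$ of Lemma~\ref{L:absorb}. Let $T=T_\rho$, where $\rho$ bounds $B$ in $\cH_0$. Then (U1) is Lemma~\ref{L:absorb}, (U2) is Lemma~\ref{L:smoothing}, and (U3) is \eqref{E:holder}. The data $B,\widetilde B,T,K$ are the same for all forces that satisfy (G1), and $U_{\ff^\tau}=(U_\ff)^\tau$.

Set $\cM_\ff=\cM_{U_\ff}$. Properties (a), (b), (c) and (e) are (i), (ii) and (iii) of Theorem~\ref{T:abstract}. For (d), take $s_D=T_\rho$, where $\rho$ now bounds $D$ in $\cH_0$. By \eqref{E:absorb}, for $\tau\ge s_D$ the set $U_\ff(t,t-\tau)D$ lies both in $B$ and in $U_\ff(t,t-\tau+s_D)B$. So (d) follows from (c).

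The first part of (f) follows from (iv), since $\|\zz\|_{\cH_0}^2\le C\|\zz\|_X\|\zz\|_{\cH_1}$ and $\cM_\ff(t)\subset B$. Now assume (G2). By \eqref{E:extra}, all the sets $U_\ff(t,t-\tau)B$ with $\tau\ge T$ and $t\le t_0$ lie in one closed ball of $X^{1/2+\delta}$. This ball is closed in $\cH_1$, so it contains every $\cM_\ff(t)$. The second part of (f) then follows from (iv) and
\[
\|\zz\|_{\cH_1}\le\|\zz\|_X^{\eta}\,\|\zz\|_{1/2+\delta}^{1-\eta},\qquad\eta=\frac{2\delta}{1+2\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Positive invariance follows from the definition and (a). For $t>t_0$, (b) and invariance give
\[
\cM_{\ff^\tau}(t)=U_\ff(t-\tau,t_0-\tau)\cM_\ff(t_0-\tau)\subset\cM_\ff(t-\tau).
\]
Since $\ff$ is locally square integrable, (G1) holds with $t$ in place of $t_0$ and a larger $M_0$. By Lemma~\ref{L:smoothing}, $U_\ff(t,t_0)$ is therefore Lipschitz on $B$ for the norm of $\cH_1$. Applying this map to (d) and (e) at time $t_0$ gives the remaining assertions.
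\end{proof}

\end{document}
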